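\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{Optimal degree bounds for list majority edge-colorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\frac1k$-majority edge-coloring of a graph, no color takes up more than a $\frac1k$ fraction of the edges at any vertex. We prove that every finite or infinite graph of minimum degree at least $k^2$ has such a coloring from any lists of size $k+1$. This is best possible and improves the bound $2k^2-2k$ known for finite graphs. It confirms the list version of a conjecture of Pękała and Przybyło and, for $k=2$, a conjecture of Kalinowski, Pilśniak and Stawiski for graphs of all cardinalities. More generally, we show that the edges of any graph can be colored from any lists of size $q$ so that each color appears at most $\lfloor d/q\rfloor+1$ times at each vertex of finite degree $d\ge q$. We determine the optimal minimum degree for all list sizes from $k+1$ to $2k-1$, and we extend the known characterization for lists of size $2$ to lists of size $q$ in $(3q-3)$-edge-connected graphs.
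\end{abstract}

\section{Introduction}

Let $k\ge 2$ be an integer. An edge-coloring of a graph is a {\it $\frac1k$-majority edge-coloring} if every vertex $v$ of finite degree meets at most $d(v)/k$ edges of each color, and every vertex $v$ of infinite degree is {\it $k$-spread}. The latter means that, for each set $A$ of $k-1$ colors, the edges at $v$ with colors outside $A$ form a set of cardinality $d(v)$. For $k=2$ one speaks simply of a {\it majority edge-coloring}. Such colorings of finite graphs were introduced by Bock, Kalinowski, Pardey, Pilśniak, Rautenbach and Woźniak~\cite{BKPPRW}. Kalinowski, Pilśniak and Stawiski~\cite{KPS} passed to lists and to infinite graphs. They obtained the following two theorems (connectedness is implicit in their statement of the first one) and posed a conjecture.

\begin{thm}\label{kps2}{\rm (\cite{KPS})}
A connected graph of any cardinality has a majority edge-coloring from all lists of size $2$ exactly when none of its degrees is a finite odd number and it is either infinite or of even size.
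\end{thm}

\begin{thm}\label{kps4}{\rm (\cite{KPS})}
Lists of size $4$ suffice for a majority edge-coloring of any finite or infinite graph of minimum degree at least $2$.
\end{thm}

\begin{conj}\label{kpsconj}{\rm (\cite{KPS})}
Lists of size $3$ suffice for a majority edge-coloring of any finite or infinite graph of minimum degree at least $4$.
\end{conj}

No bound on the minimum degree guarantees a $\frac1k$-majority edge-coloring with only $k$ colors, because a degree need not be divisible by $k$. For $k+1$ colors, Pękała and Przybyło~\cite{PP1} conjectured that minimum degree $k^2$ is enough in finite graphs, and showed that $k^2-1$ is not. They verified their conjecture for $k=3,4$ and proved the general bound $\frac74k^2+\frac12k$. To our knowledge, the strongest result for lists is their later theorem, which settles the finite case of Conjecture~\ref{kpsconj}.

\begin{thm}\label{pp}{\rm (\cite{PP2})}
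For $k\ge2$, every finite graph of minimum degree at least $2k^2-2k$ has a $\frac1k$-majority edge-coloring from any lists of size $k+1$.
\end{thm}

Our approach is guided by the following generalization of Vizing's theorem, due to Hakimi and Kariv; see also Hilton and de Werra~\cite{HdW}. Here $\mu(v)$ is the largest number of edges joining $v$ to a single other vertex.

\begin{thm}\label{hk}{\rm (\cite{HK})}
Let $G$ be a finite multigraph, and let $f$ be a positive integer function on $V(G)$ with $d(v)+\mu(v)\le qf(v)$ for all $v$. Then $G$ has a $q$-edge-coloring in which each vertex $v$ meets at most $f(v)$ edges of each color.
\end{thm}

We prove that Theorem~\ref{hk} remains true for lists of size $q$, and for infinite graphs, provided that $f\ge2$. The tools are collected in Section~\ref{aux}. In Section~\ref{listq}, we derive this result from a criterion for lists of an arbitrary size $q$, whose case $q=2$ contains Theorem~\ref{kps2}. We also extend the characterization in Theorem~\ref{kps2} to every $q$ under an edge-connectivity assumption. In Section~\ref{ksq}, we replace $2k^2-2k$ in Theorem~\ref{pp} by the optimal value $k^2$ for graphs of all cardinalities, and we find the optimal value for each list size smaller than $2k$. Section~\ref{small} deals with longer lists and with vertices of small degree. There we strengthen Conjecture~\ref{kpsconj} by allowing vertices of degree $2$, and we explain why the case left open contains Vizing's conjecture on the list chromatic index.

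\medskip

Graphs are simple, while multigraphs may have parallel edges but no loops. Both may be infinite unless stated otherwise. We write $V_0(G)$ for the set of vertices of finite degree in $G$. For a finite set $X\subseteq V_0(G)$, let $e_G(X)$ and $d_G(X)$ be the numbers of edges with both ends in $X$ and with exactly one end in $X$, respectively. For a function $f$ on vertices, we put $f(X)=\sum_{v\in X}f(v)$. The out-degree and in-degree in an orientation are denoted by $d^+$ and $d^-$. To {\it split} a vertex according to a partition of its edges is to replace it by one new vertex for each class, incident with the edges of that class. The edges keep their lists.

Let $q\ge2$ be an integer, and let $f$ be a non-negative integer function on $V_0(G)$. We call $G$ {\it $(f,q)$-choosable} if, from any lists of size $q$, its edges can be colored so that each $v\in V_0(G)$ meets at most $f(v)$ edges of each color and each vertex of infinite degree is $q$-spread. Note that a $q$-spread vertex is $k$-spread for all $k\le q$. Finally, we set
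\[
\lambda_2=1\qquad\text{and}\qquad \lambda_q=3q-3\quad\text{for } q\ge3 .
\]

\section{Auxiliary results}\label{aux}

We rely on Galvin's theorem and on three theorems about orientations.

\begin{thm}\label{galvin}{\rm (\cite{Gal})}
Every finite bipartite multigraph of maximum degree at most $q$ has a proper edge-coloring from any lists of size $q$.
\end{thm}

\begin{thm}\label{odd}{\rm (\cite[Theorem 4.12]{LTWZ})}
Let $q\ge3$ be odd, and let $H$ be a finite multigraph in which every edge cut of odd size has at least $3q-2$ edges. Then $H$ has an orientation with $d^+(v)\equiv d^-(v)\pmod q$ for every vertex $v$.
\end{thm}

\begin{thm}\label{even}{\rm (\cite{Has})}
Let $q\ge2$ be even, let $H$ be a finite Eulerian multigraph, and let $Q\subseteq V(H)$ have even cardinality. Suppose that $d_H(X)\ge3q-2$ whenever $|X\cap Q|$ is odd. Then $H$ has an orientation with $|d^+(v)-d^-(v)|=q$ for $v\in Q$, and $d^+(v)=d^-(v)$ for $v\notin Q$.
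\end{thm}

The next theorem is classical for $q=2$. It is due to Lovász, Thomassen, Wu and Zhang for odd $q$, and in the stated form to Hasanvand for even $q\ge4$.

\begin{thm}\label{presc}{\rm (\cite{LTWZ,Has})}
Let $q\ge2$, let $H$ be a finite $\lambda_q$-edge-connected multigraph, and let $p:V(H)\to\mathbb Z$ satisfy $p(V(H))\equiv|E(H)|\pmod q$. Then $H$ has an orientation with $d^+(v)\equiv p(v)\pmod q$ for every vertex $v$.
\end{thm}

It is convenient to have the following common consequence of these results.

\begin{lem}\label{div}
Let $q\ge2$, let $H$ be a finite multigraph, and let $f$ be an integer function with $d_H(v)=qf(v)$ for all $v\in V(H)$. If $d_H(X)>\lambda_q$ whenever $f(X)$ is odd, then $H$ has an orientation in which all out-degrees and in-degrees are divisible by $q$.
\end{lem}

\begin{proof}
Every component inherits the hypothesis, so let $H$ be connected. Since $d_H(V(H))=0$, the number $f(V(H))$ is even. All degrees are divisible by $q$, hence it is enough to take care of the out-degrees.

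If $q=2$, then $|E(H)|=f(V(H))$ is even, and we apply Theorem~\ref{presc} with $p=0$.

If $q$ is odd, then $d_H(X)=qf(X)-2e_H(X)$ has the parity of $f(X)$, so Theorem~\ref{odd} applies. In the resulting orientation, $2d^+(v)\equiv d_H(v)\equiv0\pmod q$, and thus $q$ divides $d^+(v)$.

If $q\ge4$ is even, then $H$ is Eulerian, and we apply Theorem~\ref{even} to the set $Q$ of vertices with odd $f(v)$. Then $d^+(v)=q\cdot\frac{f(v)\pm1}2$ for $v\in Q$, and $d^+(v)=q\cdot\frac{f(v)}2$ for $v\notin Q$. These are multiples of $q$.
\end{proof}

Given $f$, $q$ and an orientation of $G$, we say that a vertex $v\in V_0(G)$ is {\it good} if
\[
\left\lceil \frac{d^+(v)}q\right\rceil+\left\lceil \frac{d^-(v)}q\right\rceil\le f(v).
\]

\begin{lem}\label{good}
Let $G$ be a multigraph. Suppose that, for each finite set $S\subseteq V_0(G)$, some orientation of $G$ makes all vertices of $S$ good. Then $G$ is $(f,q)$-choosable.
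\end{lem}

\begin{proof}
The orientations of $G$ form a product of two-point spaces, which is compact. Whether a vertex of $V_0(G)$ is good depends on finitely many edges, so it is a closed condition. Hence there is one orientation in which all vertices of $V_0(G)$ are good.

At every vertex, partition the outgoing edges into classes of size $q$, allowing one smaller class if there are finitely many of these edges. Do the same with the incoming edges, and split all vertices accordingly. In the resulting multigraph $B$, each edge joins a class of outgoing edges to a class of incoming edges. So $B$ is bipartite and has maximum degree at most $q$. Given lists of size $q$, Theorem~\ref{galvin} and compactness provide a proper edge-coloring of $B$ from these lists. We view it as an edge-coloring of $G$.

A vertex $v\in V_0(G)$ is good, so it has at most $f(v)$ classes, and no color is repeated within a class. A vertex $v$ of infinite degree has $d(v)$ classes of size $q$. Each of them contains an edge whose color lies outside any given set of $q-1$ colors. Thus $v$ is $q$-spread.
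\end{proof}

Splitting an oriented graph and applying Galvin's theorem is the method of~\cite{PP2}, where the orientation is Eulerian. An Eulerian orientation serves well when $f(v)$ is even (see also~\cite{HSS,AEH}), but it may waste one class at a vertex with odd $f(v)$. We avoid this loss by means of orientations modulo $q$. Without lists, such orientations were used by Thomassen~\cite{Tho} and Hasanvand~\cite{Has2} to factorize highly edge-connected finite graphs. Our main result needs no connectivity assumption.

\section{Lists of size $q$}\label{listq}

The main result of the paper reads as follows.

\begin{thm}\label{main}
Let $q\ge2$, and let $G$ be a graph of any cardinality. From any lists of size $q$, the edges of $G$ can be colored so that each vertex $v$ of finite degree meets at most
\[
\max\left\{2,\ \left\lfloor \frac{d(v)}q\right\rfloor+1\right\}
\]
edges of each color, and each vertex of infinite degree is $q$-spread.
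\end{thm}

If $d(v)>q$ and $q$ does not divide $d(v)$, then the bound equals $\lceil d(v)/q\rceil$, which cannot be beaten when all lists are equal. The graphs in Section~\ref{ksq} show that $\lceil d(v)/q\rceil$ is not attainable in general. We obtain Theorem~\ref{main} from a more general criterion.

\begin{thm}\label{crit}
Let $q\ge2$, let $G$ be a multigraph, and let $f$ be an integer function with $d(v)\le qf(v)$ for all $v\in V_0(G)$. Suppose that
\begin{equation}\label{cond}
qf(X)-2e_G(X)>\lambda_q
\end{equation}
for every finite set $X\subseteq V_0(G)$ with odd $f(X)$. Then $G$ is $(f,q)$-choosable.
\end{thm}

\begin{proof}
Fix a finite set $S\subseteq V_0(G)$. By Lemma~\ref{good}, it suffices to orient $G$ so that all vertices of $S$ are good. Let $F=G[S]$, and put $s(v)=qf(v)-d_F(v)$ for $v\in S$. As $d_G(v)\le qf(v)$, at most $s(v)$ edges of $G$ join $v$ to vertices outside $S$.

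Take a disjoint copy $F'$ of $F$, and join each $v\in S$ to its copy $v'$ by $s(v)$ parallel edges. Call the resulting finite multigraph $H$, and set $f(v')=f(v)$. Then $d_H(u)=qf(u)$ for every $u\in V(H)$.

We check the hypothesis of Lemma~\ref{div}. Let $Z\subseteq V(H)$ be such that $f(Z)$ is odd. Write $Z=X\cup Y'$, where $X,Y\subseteq S$ and $Y'$ is the copy of $Y$. Let $W$ be the symmetric difference of $X$ and $Y$. Then $f(W)$ is odd too. An edge of $F$ with exactly one end in $W$ has exactly one end in $X$ or exactly one end in $Y$. Moreover, an edge $vv'$ leaves $Z$ if and only if $v\in W$. Therefore
\[
d_H(Z)=d_F(X)+d_F(Y)+s(W)\ \ge\ d_F(W)+s(W)=qf(W)-2e_G(W)>\lambda_q,
\]
where we used $\sum_{v\in W}d_F(v)=2e_G(W)+d_F(W)$ and then~\eqref{cond}. By Lemma~\ref{div}, $H$ has an orientation in which all out-degrees and in-degrees are divisible by $q$.

Now we orient $G$. The edges of $F$ keep their directions. For each $v\in S$, assign distinct edges $vv'$ of $H$ to the edges of $G$ between $v$ and $V(G)\setminus S$, and direct each of the latter away from $v$ exactly when its partner is directed away from $v$. The remaining edges are directed arbitrarily. For $v\in S$ we have $d_G^+(v)\le d_H^+(v)$ and $d_G^-(v)\le d_H^-(v)$, whence
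\[
\left\lceil \frac{d_G^+(v)}q\right\rceil+\left\lceil \frac{d_G^-(v)}q\right\rceil\le\frac{d_H^+(v)}q+\frac{d_H^-(v)}q=f(v).
\]
So every vertex of $S$ is good.
\end{proof}

If $f(X)$ is odd, then each color can be used on at most $(f(X)-1)/2$ edges inside $X$. By considering equal lists, we see that the inequality $qf(X)-2e_G(X)\ge q$ is necessary for $(f,q)$-choosability. For $q=2$ it coincides with~\eqref{cond}, so in this case the criterion is exact. In particular, let $q=2$ and $f(v)=\lceil d(v)/2\rceil$. The left-hand side of~\eqref{cond} is then $d_G(X)$ plus the number of vertices of odd degree in $X$. Hence~\eqref{cond} holds for all $X$ with odd $f(X)$ unless $G$ has a finite Eulerian component of odd size. This recovers Theorem~\ref{kps2}, together with its stronger form in~\cite{KPS} that allows vertices of odd degree.

The list version of Theorem~\ref{hk} now follows by counting.

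\begin{thm}\label{listhk}
Let $q\ge2$, let $G$ be a multigraph, and let $f$ be an integer function such that $f(v)\ge2$ and $d(v)+\mu(v)\le qf(v)$ for all $v\in V_0(G)$. Then $G$ is $(f,q)$-choosable.
\end{thm}

\begin{proof}
Let $X\subseteq V_0(G)$ be a finite set with odd $f(X)$. Choose $v\in X$ with odd $f(v)$, so that $f(v)\ge3$. Each $u\in X\setminus\{v\}$ is joined to $v$ by at most $\mu(u)$ edges. Consequently,
\[
2e_G(X)=d_{G[X]}(v)+\sum_{u\in X\setminus\{v\}}d_{G[X]}(u)\le\sum_{u\in X\setminus\{v\}}\bigl(\mu(u)+d_G(u)\bigr)\le qf(X)-qf(v).
\]
Thus $qf(X)-2e_G(X)\ge3q>\lambda_q$, and Theorem~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f(v)=\max\{2,\lfloor d(v)/q\rfloor+1\}$. Since $G$ is simple, we have $d(v)+\mu(v)\le d(v)+1\le qf(v)$, and we use Theorem~\ref{listhk}.
\end{proof}

For a constant function $f=t\ge2$, Theorem~\ref{listhk} shows that lists of size $\lceil(\Delta+1)/t\rceil$ suffice to color the edges of a graph of maximum degree $\Delta$ with at most $t$ edges of each color at each vertex. This was known for even $t$~\cite{HSS,AEH}. For odd $t$, we know of it only without lists~\cite{AAH}.

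In sufficiently edge-connected graphs the term $\mu(v)$ is not needed, and there is just one obstruction.

\begin{thm}\label{conn}
Let $q\ge2$, let $G$ be a $\lambda_q$-edge-connected graph, and let $f$ be an integer function with $d(v)\le qf(v)$ for all $v\in V_0(G)$. Then $G$ is $(f,q)$-choosable if and only if $G$ is infinite or $|E(G)|\le q\lfloor f(V(G))/2\rfloor$.
\end{thm}

\begin{proof}
We distinguish two cases.

\medskip
\textbf{Case 1.} The graph $G$ is infinite.

\noindent Let $S\subseteq V_0(G)$ be finite and non-empty. Identify all vertices outside $S$ to a single vertex $z$, and delete the loops. We get a finite multigraph $H$, which is $\lambda_q$-edge-connected because its cuts are cuts of $G$. Apply Theorem~\ref{presc} with $p(z)=|E(H)|$ and $p(v)=0$ for $v\in S$, and extend the orientation to $G$ arbitrarily. For $v\in S$, the out-degree is divisible by $q$, so
\[
\lceil d^+(v)/q\rceil+\lceil d^-(v)/q\rceil=\lceil d(v)/q\rceil\le f(v).
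\]
By Lemma~\ref{good}, $G$ is $(f,q)$-choosable.

\medskip
\textbf{Case 2.} The graph $G$ is finite.

\noindent Write $V=V(G)$. Each color can be used on at most $\lfloor f(V)/2\rfloor$ edges, so equal lists show that the inequality is necessary. Suppose that it holds. Put $s(v)=qf(v)-d(v)$ and $A=q\lfloor f(V)/2\rfloor-|E(G)|$. Then $0\le A\le s(V)/2$, so there are integers $a(v)$ with $0\le a(v)\le s(v)$ and $a(V)=A$. Since $-A\equiv|E(G)|\pmod q$, Theorem~\ref{presc} gives an orientation with $d^+(v)\equiv-a(v)\pmod q$ for all $v$. The numbers $d^+(v)+a(v)$ and $d^-(v)+s(v)-a(v)$ add up to $qf(v)$, so both are multiples of $q$. They are at least $d^+(v)$ and $d^-(v)$, respectively. Hence every vertex is good, and Lemma~\ref{good} completes the proof.
\end{proof}

The connectivity assumption enters only through Theorem~\ref{presc}, so any improvement of that theorem (see the recent preprint~\cite{Jaf}) carries over. The following corollary is Theorem~\ref{kps2} when $q=2$.

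\begin{cor}
Let $q\ge2$. A $\lambda_q$-edge-connected graph $G$ has a $\frac1q$-majority edge-coloring from all lists of size $q$ if and only if all its finite degrees are divisible by $q$, and $G$ is infinite or its size is divisible by $q$.
\end{cor}

\begin{proof}
If all lists are equal, then each of the $q$ colors must appear exactly $d(v)/q$ times at each $v\in V_0(G)$. So the condition on degrees is necessary. When it holds, apply Theorem~\ref{conn} with $f(v)=d(v)/q$. For finite $G$ we have $|E(G)|=qf(V(G))/2$. Thus the inequality in that theorem says that $f(V(G))$ is even, that is, $q$ divides $|E(G)|$.
\end{proof}

\section{Minimum degree $k^2$ suffices for lists of size $k+1$}\label{ksq}

For $q>k\ge2$, let $\delta(k,q)$ be the least positive integer $\delta$ such that every graph of minimum degree at least $\delta$, finite or infinite, has a $\frac1k$-majority edge-coloring from any lists of size $q$.

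\begin{thm}\label{thr}
If $k<q<2k$, then
\[
\delta(k,q)=k\left\lceil\frac{k}{q-k}\right\rceil .
\]
\end{thm}

\begin{proof}
Put $m=\lceil k/(q-k)\rceil$, and note that $m\ge2$. Let $G$ have minimum degree at least $km$, and let $f(v)=\lfloor d(v)/k\rfloor$ for $v\in V_0(G)$. Then $f(v)\ge m\ge2$ and
\begin{equation}\label{comp}
qf(v)=kf(v)+(q-k)f(v)\ge kf(v)+k\ge d(v)+1 .
\end{equation}
By Theorem~\ref{listhk}, $G$ is $(f,q)$-choosable. Hence it has a $\frac1k$-majority edge-coloring from any lists of size $q$.

For the lower bound we use the construction that Pękała and Przybyło~\cite{PP1} gave for $q=k+1$. Take the complement of a cycle of length $km+1$, and add a vertex $w$ adjacent to all its vertices. Then $d(w)=km+1$, and all other vertices have degree $km-1$. Suppose that this graph has a $\frac1k$-majority edge-coloring with $q$ colors. By the choice of $m$, we have $(q-k)(m-1)\le k-1$, that is,
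\[
q(m-1)\le km-1 .
\]
A vertex other than $w$ meets at most $m-1$ edges of each color, so it must meet exactly $m-1$ edges of each color. The vertex $w$ meets at most $m$ edges of each color. As $d(w)>q(m-1)$, some color $\alpha$ appears exactly $m$ times at $w$. The degree sum of the subgraph colored with $\alpha$ is then
\[
(km+1)(m-1)+m=km(m-1)+2m-1 .
\]
This number is odd, a contradiction.
\end{proof}

Taking $q=k+1$, we obtain the optimal form of Theorem~\ref{pp}.

\begin{cor}\label{k2}
For every $k\ge2$, every graph of any cardinality with minimum degree at least $k^2$ has a $\frac1k$-majority edge-coloring from any lists of size $k+1$. The bound $k^2$ cannot be lowered.
\end{cor}

The case $k=2$ proves Conjecture~\ref{kpsconj} in full. The case of equal lists is the conjecture from~\cite{PP1}. We point out that this last case, for finite graphs, also follows from~\eqref{comp} and Theorem~\ref{hk}.

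\section{Vertices of small degree}\label{small}

When $q\ge2k$, counting no longer rules out degrees between $k$ and $2k-1$. At a vertex of such a degree, a $\frac1k$-majority edge-coloring has to be proper. It turns out that only two values of $\delta(k,q)$ are possible.

\begin{thm}\label{long}
Let $q\ge2k$. If every finite graph of maximum degree at most $2k-1$ has a proper edge-coloring from any lists of size $q$, then $\delta(k,q)=k$. Otherwise, $\delta(k,q)=2k$.
\end{thm}

\begin{proof}
The complete graph $K_k$ shows that $\delta(k,q)\ge k$. If $d(v)\ge2k$, then $f(v)=\lfloor d(v)/k\rfloor$ is at least $2$ and satisfies~\eqref{comp}. Hence $\delta(k,q)\le2k$ by Theorem~\ref{listhk}.

Suppose that some finite graph of maximum degree at most $2k-1$ has no proper edge-coloring from certain lists of size $q$. Embed it in a $(2k-1)$-regular graph, and give the new edges arbitrary lists of size $q$. The larger graph has no $\frac1k$-majority edge-coloring from these lists, so $\delta(k,q)=2k$.

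If there is no such graph, we argue as in the proof of Theorem~\ref{kps4} in~\cite{KPS}. In a graph of minimum degree at least $k$, split every vertex into vertices with degrees between $k$ and $2k-1$. By compactness, the new graph has a proper edge-coloring from the given lists. A vertex $v$ of finite degree was split into at most $d(v)/k$ vertices. A vertex $v$ of infinite degree was split into $d(v)$ vertices, each of which sees at least $k$ colors. So we have a $\frac1k$-majority edge-coloring of the original graph.
\end{proof}

By the bound $\lfloor 3\Delta/2\rfloor$ of Borodin, Kostochka and Woodall~\cite{BKW} on the list chromatic index, the first alternative holds for $q\ge3k-2$. Vizing conjectured (see~\cite{Kos}) that lists of size $\Delta+1$ always suffice for a proper edge-coloring of a finite graph of maximum degree $\Delta$. By Theorem~\ref{long}, the equality $\delta(k,2k)=k$ is equivalent to this conjecture for $\Delta=2k-1$.

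For $k=2$ and lists of size $3$, we can say exactly which degrees have to be excluded.

\begin{thm}\label{no3}
Every graph of any cardinality without vertices of degree $1$ or $3$ has a majority edge-coloring from any lists of size $3$.
\end{thm}

\begin{proof}
Split each vertex into vertices of degree $2$ and, if its degree is finite and odd, one vertex of degree $5$. A majority edge-coloring of the new graph is also one of the original graph. We may therefore assume that the graph $G$ is connected and that all its degrees are $2$ or $5$. If $G$ is $2$-regular, then it is countable and each edge is adjacent to only two others, so we color the edges greedily.

Let now $G$ have a vertex $x$ of degree $5$. We apply Lemma~\ref{good} with $q=3$ and $f(v)=\lfloor d(v)/2\rfloor$. Given a finite set $S$ of vertices, take a finite connected subgraph $H$ containing all edges incident with $S\cup\{x\}$. Since $H$ has a vertex of odd degree, its edges can be partitioned into open trails so that each vertex of odd degree in $H$ is an end of exactly one trail, and no other vertex is an end. Orient the edges of each trail one after another. Switch between the forward and the backward direction whenever the trail passes through a vertex of degree $2$ in $G$, and keep the direction at all other vertices. Orient the rest of $G$ arbitrarily.

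A vertex of $S$ of degree $2$ is now a source or a sink. A vertex $v\in S$ of degree $5$ is passed through twice and is an end once, so $\{d^+(v),d^-(v)\}=\{2,3\}$. In both cases the vertex is good.
\end{proof}

Degree $3$ cannot be allowed. Indeed, for $k=2$ and $q=3$, the graph from the proof of Theorem~\ref{thr} is the wheel with five spokes, which thus has no majority $3$-edge-coloring. Every induced subgraph of this wheel with maximum degree $3$ consists of the hub and three other vertices, and so it is a Class~$1$ subgraph of $K_4$. Hence the wheel also refutes, as stated, the other conjecture of~\cite{KPS}, according to which a graph without pendant edges can fail to have a majority $3$-edge-coloring only if it has an induced Class~$2$ subgraph of maximum degree $3$.

Theorem~\ref{main} allows two edges of the same color at a vertex of degree less than $q$, and we have not been able to reduce this number to one. Doing so would prove Vizing's conjecture, which is the case of graphs of maximum degree $q-1$ in the statement below.

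\begin{conj}
For every $q\ge2$, every graph is $(f,q)$-choosable for $f(v)=\lfloor d(v)/q\rfloor+1$.
\end{conj}

\end{document}
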